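\documentclass[12pt]{iopart}

\usepackage{iopams}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\letter{Universal energy distribution function in slowly driven nonlinear oscillators}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Robnik, Romanovski and St\"ockmann (J.~Phys.~A: Math.~Gen.\ {\bf 39} (2006) L551) showed that a microcanonical ensemble of time-dependent harmonic oscillators ends with the arcsine energy distribution $P(x)=\pi^{-1}(2\mu^2-x^2)^{-1/2}$, where $x$ is the deviation of the final energy from its mean and $\mu^2$ is the variance. We prove that this is also the only possible limit law, as $T\to\infty$, for the nonlinear oscillator $p^2/2M+V(q,\lambda(t/T))$. The potential is analytic and satisfies a nondegeneracy condition, and no separatrix is crossed. The protocol $\lambda$ is any $C^\infty$ function that varies during a finite time, and its amplitude need not be small. Convergence in total variation always holds along a sequence of durations $T$, and it holds for all $T\to\infty$ if one explicit Fourier integral decays regularly. The same integral gives the variance, which lies beyond all orders in $1/T$. Neither the infinite smoothness nor, in general, the passage to a sequence can be dropped.
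\end{abstract}

\vspace{2pc}

Robnik, Romanovski and St\"ockmann \cite{RRS}, building on \cite{RR}, considered a 1D harmonic oscillator with an arbitrary time-dependent frequency, started with a sharp energy and a uniformly distributed angle. They found that the final energy $E_1$ has the density
\be \label{Main}
P(x)=\frac{1}{\pi\sqrt{2\mu^2-x^2}},\qquad |x|<\mu\sqrt2,
\ee
where $x=E_1-\bar E_1$ and $\mu^2$ is the variance, and they posed the nonlinear case as an open problem. The purpose of this Letter is to show that (\ref{Main}) governs nonlinear oscillators as well, in the limit of slow and infinitely smooth driving, and to calculate $\mu$ in that limit.

The linear theory was extended to external forcing in \cite{KR}. For nonlinear oscillators the studies \cite{PR,ABR,AR}, reviewed in \cite{Rob}, found that the exact universality is lost. For example, the quartic oscillator under a linear ramp numerically shows a distorted arcsine distribution \cite{AR}. For slow $C^\infty$ driving of duration $T$ the change of the action vanishes to all orders in $1/T$ \cite{Lenard}, so no finite order of perturbation theory determines its distribution. Exponentially small upper bounds are known for analytic driving \cite{Slutskin,Neishtadt,Su}, and there are corresponding averaging estimates in Gevrey classes \cite{RS}. The estimate of the action change by a Fourier integral of the lowest harmonic is a classical heuristic for analytic driving \cite[\S 51]{LL}; see also Meyer's asymptotic studies \cite{Meyer}. A protocol of finite duration, however, is never analytic. To obtain the distribution for such a protocol one needs a lower bound on a quantity beyond all orders, together with still smaller upper bounds on all overtones. We know of no earlier proof of a limit law in this situation.

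We consider the Hamilton function
\be \label{Hamilton}
H=\frac{p^2}{2M}+V(q,\lambda),
\ee
with $V$ real analytic and $\lambda$ in a compact interval $\Lambda$. We assume that no separatrix is crossed: for each $\lambda\in\Lambda$ there is a periodic orbit with the given action $I_0>0$, depending continuously on $\lambda$. Near these orbits we use action--angle variables $(I,\phi)$, with $\phi=0$ at the right turning point. Then $H=h(I,\lambda)$, and we put $\om(\lambda)=\partial_Ih(I_0,\lambda)>0$. If $V$ is even in $q$ and the orbits are symmetric, we identify $(q,p)$ with $(-q,-p)$, which doubles $\phi$ and $\om$ and halves $I$. On the orbit $I=I_0$,
\be \label{vk}
\partial_\lambda V=\partial_\lambda h+\sum_{k\ge1}v_k(\lambda)\cos k\phi .
\ee
Our nondegeneracy condition is that $v_1\ne0$ on $\Lambda$. It holds whenever $\partial_\lambda V$ is strictly monotone for $0\le\phi\le\pi$, that is, monotone in $q$ or, in the symmetric case, in $|q|$. This includes the power laws $\lambda q^2,\lambda q^4,\lambda q^6,\ldots$, the Duffing potential $q^2+\lambda q^4$ and the librations of the pendulum $-\lambda\cos q$.

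A {\em protocol} is a $C^3$ function $\lambda:\mathbb{R}\to\Lambda$ equal to $\lambda_0$ for $\tau\le0$ and to $\lambda_1$ for $\tau\ge1$. It need not be monotone. We put $\lambda=\lambda(t/T)$ in (\ref{Hamilton}), start at $t=0$ with $I=I_0$ and a uniformly distributed angle $\phi=\psi$, and denote by $E_1$, $I_1$ and $\phi_1$ the values at $t=T$. We write $\om_0=\om(\lambda_0)$, $\om_1=\om(\lambda_1)$ and
\be \label{F}
\fl F(T)=\int_0^1\frac{v_1(\lambda)}{\om(\lambda)}\,\frac{d\lambda}{d\tau}\,e^{iT\theta(\tau)}\,d\tau,
\qquad \theta(\tau)=\int_0^\tau\om(\lambda(s))\,ds .
\ee
Let $\Delta(T)$ be the total variation distance between the distribution of $x$ and the distribution (\ref{Main}) with the same $\mu$. Recall that a function is logarithmico-exponential if it is built from its variable and real constants by finitely many algebraic operations, exponentials and logarithms.

\begin{teo}
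Let $\lambda$ be any non-constant $C^\infty$ protocol.

(a) There is a sequence $T=T_n\to\infty$ along which $F(T)\neq0$ and
\be \label{limit}
\Delta(T)\to0,\qquad \mu=\frac{\om_1|F(T)|}{\sqrt2}\,(1+o(1)).
\ee
In particular, if $x/\mu$ has a limit in distribution as $T\to\infty$, this limit is the arcsine law.

(b) Suppose that $|F(T)|\le f(T)$ for large $T$, where $f>0$ is logarithmico-exponential, and let $c>0$. Then (\ref{limit}) holds as $T\to\infty$ through any unbounded set on which $|F(T)|\ge cf(T)$, and on this set $\Delta(T)=O(\sqrt{f(2T)/f(T)})$.
\end{teo}

This follows from an estimate that is uniform in the protocol. Let $W(\xi)\ge0$ be nondecreasing for $\xi\ge0$, with $W(\xi)/\xi$ nonincreasing. We call $B(\xi)=(1+\xi)^{-8/3}e^{-W(\xi)}$ an {\em envelope with constant $K$} of the protocol if
\be \label{env}
|F(\xi)|\le KB(\xi)\quad(\xi\ge0),\qquad \int_0^\infty\frac{W(\xi)}{1+\xi^2}\,d\xi\le K .
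\ee

\begin{teo}
There are $C$ and $T_0$, depending only on $K$ and on the oscillator $(V,\Lambda,I_0)$, such that for every protocol with an envelope $B$ with constant $K$, and all $T\ge T_0$,
\begin{eqnarray}
|\bar E_1-h(I_0,\lambda_1)|\le CB(T)/T, \label{mean}\\
\left|\sqrt2\,\mu-\om_1|F(T)|\right|\le C\left(T^{-1/3}B(T)+B(2T)\right). \label{var}
\end{eqnarray}
If in addition $|F(T)|\ge T^{-1/4}B(T)$, then
\be \label{TV}
\Delta(T)\le C\sqrt{B(2T)/|F(T)|}.
\ee
\end{teo}

The restrictions in Theorem 1(a) cannot be removed.

\begin{teo}
Suppose that $v_j\not\equiv0$ for some $j\ge2$.

(a) For every finite $n$ there is a $C^n$ protocol for which $x/\mu$ converges in distribution to a law other than the arcsine law.

(b) There is a non-constant $C^\infty$ protocol for which $x/\mu$ has no limit in distribution.
\end{teo}

Theorem 3 applies to $\lambda q^4,\lambda q^6,\ldots$, because there $\partial_\lambda V$ has a zero of order at least four in $\phi$, which is impossible if (\ref{vk}) stops at $k=1$.

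\medskip
We begin the proof of Theorem 2 by bringing the equations of motion to a convenient form. In this proof all constants depend only on $K$ and the oscillator, $T$ is large, and $\ep=1/T$. We take $\theta$ as the time and denote $d/d\theta$ by a prime. The driving then takes place on $[0,L]$, where $L=\theta(1)\le\max\om$. We replace $\lambda$ by the parameter $u$ defined by $du=(v_1/\om)\,d\lambda$, which ranges over an interval $U$. Thus $F(\xi)=\int u'e^{i\xi\theta}d\theta$. Integrals without limits extend over $\mathbb{R}$.

The time-dependent transformation to $(I,\phi)$ adds to $h$ the term $-\dot\lambda\,(\partial_Ih)^{-1}\int_0^\phi(\partial_\lambda V-\partial_\lambda h)\,d\phi$, which is periodic and odd in $\phi$ (see \cite[\S 50]{LL} and \cite{Su}). In the time $\theta$ the Hamilton function is therefore
\be \label{Ham2}
T\tilde h(I,u)+u'G(I,\phi,u),\qquad \tilde h=h/\om(\lambda),
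\ee
with $G$ odd in $\phi$. Putting $\Omega=\partial_I\tilde h$ and $a_k=v_k/v_1$, we have
\be \label{a}
\fl \Omega(I_0,u)\equiv1,\qquad a(\phi,u):=-\partial_\phi G(I_0,\phi,u)=\sum_{k\ge1}a_k(u)\cos k\phi,\qquad a_1\equiv1 .
\ee
Fix $\gamma>0$ such that $\tilde h$, $G$ and $1/\Omega$ are holomorphic and bounded when $|I-I_0|$, $|\im\phi|$ and ${\rm dist}(u,U)$ are less than $5\gamma$.

We perform two steps of averaging, $(I,\phi)\mapsto(J,\chi)$, with the generating function
\[
J\phi+\ep u'S_1+\ep^2\left(u''S_2+u'^2S_3\right).
\]
Here the $S_j(J,\phi,u)$ are the periodic solutions with zero mean of
\begin{eqnarray*}
\Omega\,\partial_\phi S_1=-G,\qquad \Omega\,\partial_\phi S_2=-S_1,\qquad \Omega\,\partial_\phi S_3=\langle D\rangle-D,\\
D=\partial_uS_1+\partial_IG\,\partial_\phi S_1+\frac12\,\partial_I\Omega\,(\partial_\phi S_1)^2,
\end{eqnarray*}
and $\langle D\rangle$ is the mean over $\phi$. The transformation is the identity at $\theta=0$ and $\theta=L$. Taylor expansion gives the new Hamilton function as $T\tilde h+\ep u'^2\langle D\rangle+\ep^2u'''S_2$, plus terms proportional to $\ep^2u'u''$ and $\ep^2u'^3$, plus a remainder $O(\ep^3w)$, where
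\[
w=w[u]=|u'|+|u''|+|u'''| .
\]
Hence the equations of motion are
\begin{eqnarray}
J'=\ep^2\left(u'''b_0+u'u''b_1+u'^3b_2\right)+\ep^3Q_1, \label{J}\\
\chi'=T+Tm(\theta)\left(\Omega(J,u)-1\right)+\ep Q_2, \label{chi}
\end{eqnarray}
with $m\equiv1$. The $b_j(J,\chi,u)$ are $\chi$-derivatives of periodic functions, so they have zero mean. Since $b_0=-\partial_\chi S_2=S_1/\Omega$, we have $\partial_\chi^2b_0(I_0,\chi,u)=a(\chi,u)$. The $Q_j$ are holomorphic in $(J,\chi,u,u',u'')$, affine in $u'''$ and periodic in $\chi$. They do not depend explicitly on $\theta$, and $|Q_j|\le Cw$. All this holds for complex arguments, provided that $|J-I_0|$, $|\im\chi|$ and ${\rm dist}(u,U)$ are less than $3\gamma$ and that $u'$, $u''$ are bounded independently of $T$.

We shall use (\ref{J})--(\ref{chi}) also for complex protocols of infinite duration. The factor $m$ then serves to keep $\im\chi$ small. Call a pair of complex functions, $u\in C^3(\mathbb{R})$ and $m$ measurable, {\em admissible} with constant $K'$ if
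\be \label{adm}
\fl {\rm dist}(u,U)\le\gamma,\quad \int(1+|\theta|)\,w\,d\theta\le K',\quad |m|\le K',\quad \int|m|\,d\theta\le\frac{K'T}{\ln T}.
\ee
In this case $u'$ and $u''$ are bounded by $K'$ and vanish at infinity. The constants in the next lemma depend on $K'$, which will later be chosen in terms of $K$.

\begin{lem}
For an admissible pair and $|\im\psi|\le\gamma$, the system (\ref{J})--(\ref{chi}) has a unique solution with $J\to I_0$ and $\chi-T\theta\to\psi$ as $\theta\to-\infty$. It exists for all $\theta$, and
\be \label{R}
J(+\infty)-I_0=\int u'\,a(\psi+T\theta,u)\,d\theta+R(\psi),\qquad |R(\psi)|\le C\ep^3 .
\ee
The function $R$ is $2\pi$-periodic and holomorphic in $\psi$, and it is holomorphic in any parameter on which the admissible pair depends holomorphically. For real $z$, replacing the pair by $(u(\theta+z),m(\theta+z))$ changes $R(\psi)$ into $R(\psi-Tz)$.
\end{lem}

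{\em Proof.} Use the variables $(J,\chi-T\theta)$ in the region $|J-I_0|\le2\gamma$, $|\im\chi|\le2\gamma$. The vector field and its Lipschitz constant are bounded by the integrable function $C(w+T|m|)$, so Picard iteration from $-\infty$ gives a unique solution. As long as it stays in the region, (\ref{J}) gives $|J-I_0|\le C\ep^2\int_{-\infty}^\theta w$. By (\ref{a}) we have $|\Omega-1|\le C|J-I_0|$, also for complex $u$. Integrating (\ref{chi}) and using either of the two bounds on $m$, we get
\be \label{phase}
|\chi-T\theta-\psi|\le C\min\left\{\frac1{\ln T},\ \ep(1+|\theta|)\right\}.
\ee
By the first bound the solution never leaves the region. By the second bound and (\ref{adm}),
\[
\fl J(+\infty)-I_0=\ep^2\int\left(u'''b_0+u'u''b_1+u'^3b_2\right)d\theta+O(\ep^3),
\]
with the $b_j$ evaluated at $(I_0,\psi+T\theta,u)$. On the other hand, two integrations by parts give
\[
\fl \int u'a(\psi+T\theta,u)\,d\theta=\ep^2\int\left(u'''b_0+3u'u''\partial_ub_0+u'^3\partial_u^2b_0\right)d\theta .
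\]
In both formulae the terms with $u'u''$ and $u'^3$ have zero mean in $\chi$, and one more integration by parts shows that they are $O(\ep^3)$. This proves (\ref{R}).

Holomorphy follows from the locally uniform convergence of the Picard iterates; for a holomorphic family, Cauchy's formula supplies a common integrable majorant locally in the parameter. Periodicity and the last assertion follow from uniqueness. \hfill$\square$

\medskip
Next we improve the error $\ep^3$ in (\ref{R}) to one that lies beyond all orders when the envelope does. We combine the shift into complex time, used for analytic driving in \cite{Slutskin,Neishtadt}, with approximation by analytic functions, familiar from KAM theory \cite{Zehnder}. For the true protocol write
\[
\fl I_1-I_0=c_0+\re\sum_{k\ge1}c_ke^{ik\psi},\qquad F_k(\xi)=\int a_k(u)\,u'e^{i\xi\theta}d\theta,\qquad F_1=F.
\]

\begin{lem}
Let $\Xi=T$ or $\Xi=2T$. For all $k$ with $kT\ge\Xi$,
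\be \label{ck}
\fl |c_k-F_k(kT)|\le Ce^{-\gamma k}\,T^{-1/3}B(\Xi),\qquad |F_k(kT)|\le Ce^{-\gamma k}B(\Xi).
\ee
\end{lem}

{\em Proof.} Put $\sigma=W(\Xi)/\Xi$. The monotonicity assumptions imply that $W$ is subadditive and that $W(\xi)\ge\sigma\min(\xi,\Xi)$. The integral condition in (\ref{env}) then gives
\be \label{sigma}
\sigma\le K/\ln T .
\ee
Note also that $B(\Xi)$ is comparable to $T^{-8/3}e^{-\sigma\Xi}$.

The entire function $F$ is bounded in the upper half-plane, so it obeys the Poisson inequality \cite{Koosis}
\be \label{Poisson}
\ln|F(\xi+iy)|\le\frac y\pi\int\frac{\ln|F(\xi+\eta)|}{\eta^2+y^2}\,d\eta,\qquad y>0 .
\ee
The same holds for $e^{-iL\xi}F(\xi)$ in the lower half-plane. On the real axis $|F|$ is even, and subadditivity gives $B(|\xi+\eta|)\le B(|\xi|)/B(|\eta|)$. Hence (\ref{env}) implies $|F(\xi\pm i)|\le CB(|\xi|)$. The function $g=u'\cosh\theta$ has the Fourier transform $\hat g(\xi)=(F(\xi+i)+F(\xi-i))/2$, and so
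\be \label{g}
|\hat g(\xi)|\le C(1+|\xi|)^{-8/3}e^{-\sigma\min(|\xi|,\Xi)} .
\ee

Split $g=g_<+g_>$ into its frequencies $|\xi|\le\Xi$ and $|\xi|>\Xi$, and put
\[
\ell(\theta)=u(0)+\int_{-\infty}^\theta\frac{g_<(s)}{\cosh s}\,ds,\qquad r=u-\ell .
\]
The function $\ell$ is holomorphic for $|\im\theta|<\pi/2$. Let $|\re z|\le1$ and $|\im z|\le\sigma$. By (\ref{g}) and Plancherel's theorem, for $j=0,1,2$,
\[
\|g_<^{(j)}(\cdot+z)\|_{L^2}\le C,\qquad \|g_>^{(j)}\|_{L^2}\le CT^{j-2}e^{-\sigma\Xi}.
\]
The Cauchy--Schwarz inequality now gives
\begin{eqnarray}
\fl \int(1+|\theta|)\,w[\ell(\cdot+z)]\,d\theta\le C,\qquad \int(1+|\theta|)\,w[r]\,d\theta\le Ce^{-\sigma\Xi}, \label{lr1}\\
\fl \sup|r|\le\int|r'|\,d\theta\le C\ep^2e^{-\sigma\Xi}. \label{lr2}
\end{eqnarray}
In particular, ${\rm dist}(\ell(\theta+z),U)\le C(\sigma+\ep^2)\le\gamma$ by (\ref{sigma}).

We split the factor $m$ in a similar way. Let $m_0=(1+e^{-\sigma\Xi}\cosh\theta)^{-1}$, and let $m_1$ equal $1-m_0$ on $[0,L]$ and zero elsewhere, so that $|m_1|\le Ce^{-\sigma\Xi}$. For $|\im\theta|\le1$ we have $\re\cosh\theta\ge\frac12\cosh(\re\theta)$. Therefore $|m_0|\le1$ there, and
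\[
\int|m_0(\theta+z)|\,d\theta\le2\sigma\Xi+C\le CT/\ln T .
\]
It follows that the two holomorphic families
\begin{eqnarray*}
(\ell(\cdot+z),\ m_0(\cdot+z)),\qquad |\re z|\le1,\quad|\im z|\le\sigma,\\
(\ell+\zeta r,\ m_0+\zeta m_1),\qquad |\zeta|<2e^{\sigma\Xi},
\end{eqnarray*}
are admissible, with a constant $K'$ depending only on $K$ and the oscillator.

Let $R_k$ be the coefficient of $e^{ik\psi}$ in $R$. By Lemma 1, $|R_k|\le C\ep^3e^{-\gamma k}$ throughout both families. In the first family $R_k(z)=R_k(0)e^{-ikTz}$ for real $z$, and hence for complex $z$. Letting $z\to i\sigma$, we obtain for the pair $(\ell,m_0)$
\[
|R_k|\le C\ep^3e^{-\gamma k}e^{-\sigma kT}\le C\ep^3e^{-\gamma k}e^{-\sigma\Xi}.
\]
(For $\sigma=0$ this is just Lemma 1.) In the second family, the Schwarz lemma shows that $R_k$ changes by at most $C\ep^3e^{-\gamma k}e^{-\sigma\Xi}$ between $\zeta=0$ and $\zeta=1$.

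At $\zeta=1$ we have the true protocol, and $m=1$ on $[0,L]$. The values of $m$ elsewhere do not matter: $J=I_0$ and $\chi=\psi+T\theta$ for $\theta\le0$, while $J$ is constant for $\theta\ge L$. Thus $J(+\infty)=I_1$ and $2R_k=c_k-F_k(kT)$. This proves the first estimate in (\ref{ck}).

For the second estimate we write
\[
a_k(u)\,u'=\left(a_k(u)-a_k(\ell)\right)u'+g\,\frac{a_k(\ell)}{\cosh\theta}.
\]
The function $a_k$ and its first three derivatives are $O(e^{-\gamma k})$ within distance $\gamma$ of $U$. By (\ref{lr2}), the derivative of the first term has $L^1$ norm at most $Ce^{-\gamma k}\ep^2e^{-\sigma\Xi}$. After one integration by parts, this term contributes at most $Ce^{-\gamma k}\ep^3e^{-\sigma\Xi}$ to $F_k(kT)$.

By (\ref{lr1}), $a_k(\ell)/\cosh\theta$ and its first three derivatives have $L^1$ norms $O(e^{-\gamma k})$ on the horizontal lines $|\im\theta|\le\sigma$. Its Fourier transform at $\eta$ is therefore bounded by $Ce^{-\gamma k}(1+|\eta|)^{-3}e^{-\sigma|\eta|}$. We convolve this bound with (\ref{g}) and use $|kT-\xi|+\min(|\xi|,\Xi)\ge\Xi$. The contribution of the second term is then at most
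\[
\fl Ce^{-\gamma k}e^{-\sigma\Xi}\int\frac{d\xi}{(1+|kT-\xi|)^3(1+|\xi|)^{8/3}}\le Ce^{-\gamma k}\,T^{-8/3}e^{-\sigma\Xi},
\]
which completes the proof. \hfill$\square$

\medskip
We can now pass to the energy distribution and finish the proof of Theorem 2. By Lemma 2 with $\Xi=T$ we have $dI_1/d\psi=O(B(T))$. The flow preserves $\oint I\,d\phi$, so $\oint(I_1-I_0)\,d\phi_1=0$. Together with (\ref{phase}) this gives
\[
2\pi c_0=\oint(\phi_1-\psi-TL)\,dI_1=O(B(T)/T).
\]
Hence $E_1=h(I_0,\lambda_1)+\om_1(I_1-I_0)+O(B(T)^2)$ in the $C^1$ norm with respect to $\psi$, and (\ref{mean}) follows. Subadditivity gives $B(T)^2\le B(2T)$. Applying Lemma 2 with $\Xi=T$ to $k=1$, and with $\Xi=2T$ to $k\ge2$, we obtain
\be \label{x}
\fl x=\om_1\re\left(c_1e^{i\psi}\right)+O(B(2T))\quad\mbox{in }C^1,\qquad c_1=F(T)+O(T^{-1/3}B(T)).
\ee
Taking the $L^2$ norm yields (\ref{var}).

If $|F(T)|\ge T^{-1/4}B(T)$, then $|c_1|\ge|F(T)|/2$. Put $\rho=B(2T)/|F(T)|$. We may assume that $\rho$ is small, since otherwise (\ref{TV}) is trivial. By (\ref{x}), the analytic function $y(\psi)=x/(\mu\sqrt2)$ differs from $\cos(\psi+\arg c_1)$ by $O(\rho)$ in $C^1$. So it takes every value $s$ with $|s|<1-C\rho$ at least twice, and $y^2+(dy/d\psi)^2\le1+C\rho$. At almost every such $s$ its density is
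\[
\frac1{2\pi}\sum_{y(\psi)=s}\left|\frac{dy}{d\psi}\right|^{-1}\ge\frac1{\pi\sqrt{1+C\rho-s^2}} .
\]
The right-hand side is also a lower bound for the arcsine density $\pi^{-1}(1-s^2)^{-1/2}$, and its integral over $|s|<1-C\rho$ is $1-O(\sqrt\rho)$. This proves (\ref{TV}) and Theorem 2.

\medskip
To deduce Theorem 1 we need envelopes that touch $|F|$ at $T$ and drop substantially between $T$ and $2T$, with $K$ fixed. For a fixed non-constant protocol the integral condition in (\ref{env}) is automatic. Indeed, take $y>0$ with $F(iy)\ne0$. If $|F|\le K_0B$, then (\ref{Poisson}) at $\xi=0$ bounds $\int_0^\infty W(1+\xi^2)^{-1}d\xi$ by a constant that depends only on $K_0$ and the protocol. In particular, $F$ cannot decay exponentially. For a $C^\infty$ protocol, however, it decays faster than every power.

For part (a) we use a selection similar to that of P\'olya peaks in function theory \cite{Edrei}. Let $\Phi(\xi)=(1+\xi)^{8/3}|F(\xi)|$ and $K_0=2\max\Phi$. Given $n$, the rapid decay of $\Phi$ allows us to choose $X$ so large that $\Phi(\xi)(1+\xi/X)^n\le\frac34K_0$ for all $\xi\ge0$. Define $Z$ and $Z_*$ by
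\[
\Phi(\xi)(1+\xi/X)^n=K_0e^{-Z(\xi)},\qquad Z_*(\xi)=\min_{\eta\ge\xi}Z(\eta).
\]
Then $\ln\frac43\le Z\le\infty$ and $Z(\xi)\to\infty$, while $Z_*$ is finite, continuous and nondecreasing.

For each $s>0$ there is a first point $Y$ with $Z_*(Y)=sY$, because otherwise $F$ would decay exponentially. Choose $T_n\ge Y$ with $Z(T_n)=Z_*(Y)$. Since $Y\ge s^{-1}\ln\frac43$, we can take $s$ so small that $T_n\ge\max(n,X)$. For all $\xi\ge0$,
\[
Z(\xi)\ge Z_*(\xi)\ge s\min(\xi,Y)\ge Z(T_n)\min(\xi/T_n,1).
\]
The concave increasing function
\[
W(\xi)=n\ln(1+\xi/X)+Z(T_n)\min(\xi/T_n,1)
\]
therefore gives $|F|\le K_0B$, with equality at $T_n$. So $B$ is an envelope with a constant independent of $n$. Since $T_n\ge X$, we also have $B(2T_n)\le(2/3)^nB(T_n)$. Now (\ref{var}) and (\ref{TV}) give (\ref{limit}).

For part (b) we use Hardy's theorem \cite{Hardy} that logarithmico-exponential functions, a class closed under differentiation, are eventually monotone. Put $W_0=-\ln[(1+\xi)^{8/3}f]$. The function $\xi\,dW_0/d\xi$ has a finite or infinite limit. This limit is $+\infty$, because otherwise $f$ would be bounded below by a power, contrary to $cf\le|F|$ on an unbounded set. Hence $W_0$ is eventually positive and increasing, and $f(2T)/f(T)\to0$. The function $W_0/\xi$ is eventually decreasing, because otherwise $F$ would decay exponentially.

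For a large $\xi_0$, take $W=W_0$ on $[\xi_0,\infty)$ and $W=\xi W_0(\xi_0)/\xi_0$ on $[0,\xi_0]$. This defines an envelope equal to $f$ for $\xi\ge\xi_0$, and Theorem 2 completes the proof of Theorem~1.

\medskip
As an explicit example we take the standard smooth switch
\be \label{bump}
\frac{d\lambda}{d\tau}=A\exp\left(-\frac1{\tau(1-\tau)}\right),\qquad0<\tau<1 .
\ee
We assume $\om_0\ne\om_1$, which is the case for all the power law potentials. Deform the path in (\ref{F}) into the upper sides of a low trapezoid over $[0,1]$ with base angles $\pi/4$. In the trapezoid $|d\lambda/d\tau|\le|A|$, so $\lambda$ stays close to $\Lambda$ and $\im\theta\ge c\,\im\tau$ for some $c>0$. The part of the path with $\im\tau>T^{-1/4}$ thus contributes $O(\exp(-cT^{3/4}))$.

On the remaining piece near $0$, where $\tau=se^{i\pi/4}$, both $\lambda-\lambda_0$ and $T(\theta-\om_0\tau)$ tend to zero uniformly. The integrand there is
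\[
(1+o(1))\,\frac{Av_1(\lambda_0)}{e\,\om_0}\exp\left[-e^{-i\pi/4}\left(\frac1s+\om_0Ts\right)\right].
\]
By Laplace's method at $s=(\om_0T)^{-1/2}$, the integral of the exponential has modulus asymptotic to $\sqrt\pi\,(\om_0T)^{-3/4}\exp(-\sqrt{2\om_0T})$. The integral of its modulus has the same order, so the $o(1)$ term is negligible. The end $\tau=1$ is treated in the same way, and the end with the smaller frequency dominates. Denoting its parameter and frequency by $\lambda_*$ and $\om_*$, we obtain from Theorem 1(b), as $T\to\infty$ without restriction,
\begin{eqnarray}
\mu=\sqrt{\frac\pi2}\;\frac{\om_1|Av_1(\lambda_*)|}{e\,\om_*}\,(\om_*T)^{-3/4}\,e^{-\sqrt{2\om_*T}}\,(1+o(1)), \\
\Delta(T)=O\left(e^{-(1-1/\sqrt2)\sqrt{\om_*T}}\right).
\end{eqnarray}

\medskip
It remains to prove Theorem 3. Let $L_0=\min\om$. Every $C^3$ function $u(\theta)$ with values in $U$ and with $u'$ supported in $[0,L_0]$ comes from a protocol, through $\tau=\int_0^\theta d\theta/\om$. Choose an interior point $u_0$ of $U$ at which some $a_j$ with $j\ge2$ is nonzero, let $j$ be the smallest such index, and take $u(0)=u_0$. We shall use the fact that the support of (\ref{Main}) ends at $\sqrt2$ times the standard deviation.

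For (a), let $\alpha$ be a large multiple of 4. Put $u'=\delta\,\theta^{\alpha-1}\kappa(\theta)$ for $\theta\ge0$, where $\delta>0$ is small and $\kappa$ is smooth, equal to 1 near $0$ and equal to zero for $\theta\ge L_0$. This protocol is of class $C^{\alpha-1}$. Integration by parts gives
\[
F_k(\xi)=\delta\,(\alpha-1)!\,a_k(u_0)\,\xi^{-\alpha}+O(\xi^{-\alpha-1}),
\]
so $(1+\xi)^{-\alpha}$ is an envelope. By Lemma 2 with $\Xi=T$ and dominated convergence in $k$, the function $T^\alpha x$ converges uniformly to a positive multiple of
\be \label{wave}
\cos\psi+\sum_{k\ge j}\frac{a_k(u_0)}{k^{\alpha}}\cos k\psi .
\ee
Put $\eta=a_j(u_0)j^{-\alpha}\neq0$. As $\alpha\to\infty$, the maximum of (\ref{wave}) is $1+\eta+o(\eta)$, while $\sqrt2$ times its standard deviation is $1+O(\eta^2)$. So for all large $\alpha$ of this form the limit law is not the arcsine law.

For (b), let ${\cal X}$ be the set of $C^\infty$ functions $u$ of the kind just described whose values lie in a fixed open subinterval of $U$, containing $u_0$, on which $a_j\ne0$. With the $C^\infty$ topology it is a Baire space. Let $\nu$ be the law of $\cos\psi+\cos j\psi$. It has variance 1 and its support ends at 2, so it is not an arcsine law. Let ${\cal O}_n$ be the set of those $u\in{\cal X}$ for which, at some $T>n$, the law of $x/\mu$ is defined and has L\'evy distance less than $1/n$ from $\nu$. This set is open, by continuous dependence of the motion on the protocol.

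To see that ${\cal O}_n$ is dense, take $u\in{\cal X}$, an integer $\alpha\ge3$ and a nonzero smooth function $\kappa\ge0$ supported in $[0,L_0]$. Define $\tilde u$ by $\tilde u(0)=u_0$ and
\[
\fl \tilde u'=u'+T^{-\alpha}\kappa(\theta)\left(\beta_1\cos T\theta+\beta_j\cos jT\theta\right),\qquad \beta_k^{-1}=\int\kappa\,a_k(u)\,d\theta .
\]
As $T\to\infty$ we have $\tilde u\to u$ in $C^\alpha$ and $\sup|\tilde u-u|=O(T^{-\alpha-1})$. The Fourier transforms of $u'$ and $\kappa$ decay rapidly, so $(1+\xi)^{-\alpha}$ is an envelope of $\tilde u$ with a constant independent of $T$.

In the integrals $F_k(kT)$ belonging to $\tilde u$ we may replace $a_k(\tilde u)\tilde u'$ by $a_k(u)\tilde u'$, with an error $O(T^{-\alpha-1})$. Hence $T^\alpha F_k(kT)$ tends to $1/2$ for $k=1$ and $k=j$, and to zero otherwise. By Lemma 2 the law of $x/\mu$ tends to $\nu$, so $\tilde u\in{\cal O}_n$ for large $T$. Since $\alpha$ is arbitrary, ${\cal O}_n$ is dense.

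By Baire's theorem, $\bigcap_n{\cal O}_n$ is nonempty. For any protocol in it, $\nu$ is a limit point of the laws of $x/\mu$, and by Theorem 1(a) so is the arcsine law. This proves Theorem 3.

\medskip
The mechanism behind these results is simple. A shift of the protocol in time is equivalent to a rotation of the initial angle, so the $k$th harmonic of $E_1(\psi)$ probes the protocol at $k$ times the frequency of the oscillator. If the spectrum of the protocol decays as a power, the overtones keep a fixed share, as in (\ref{wave}), and the limit law depends on the potential. If it decays regularly and faster than every power, only the fundamental survives, and a sinusoid of a uniform angle has the distribution (\ref{Main}). In the harmonic oscillator the overtones are absent from the start, which is why the result of \cite{RRS} is exact for every $T$.

Our results are asymptotic, and they do not cover separatrix crossings, zeros of $v_1$, or systems with several degrees of freedom. In the last case the small combination frequencies compete with the fundamental ones, and we leave the corresponding limit laws open.

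\end{document}
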